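\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{nt}{Remark}

\newcommand{\da}{\mathbb{A}}
\newcommand{\ba}{\mathbf{A}}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dq}{\mathbb{Q}}
\newcommand{\dr}{\mathbb{R}}
\newcommand{\dt}{\mathbb{T}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\hj}{\hat{\jmath}}
\newcommand{\Rlim}{R\!\varprojlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Compactness and duality for adelic spaces\\ of arbitrary dimension}
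\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Osipov--Parshin compactness theorem for the adelic quotient group from surfaces to proper schemes of any dimension over a field or over $\dz$, with Archimedean components included. It is one case of a Pontryagin duality which determines the dual group and the annihilator of every standard adelic subgroup.
\end{abstract}

\section{Introduction}

A global field $K$ is discrete in its adele ring $\da_K$, and the group $\da_K/K$ is compact and dual to $K$. Osipov and Parshin~\cite[\S 14]{OP} found a two-dimensional form of the compactness statement. For a smooth projective surface $X$ over a finite field it says that
$$
\da_X/(\da_{X,01}+\da_{X,02})
$$
is compact, and it comes from an exact sequence attached to an ample divisor. Osipov filled gaps in the proof of this sequence. He extended it to locally free sheaves on normal projective surfaces~\cite{O1} and on arithmetic surfaces~\cite{O2}. Topological self-duality of the adeles of a surface, and the annihilators of their subgroups, were studied by Fesenko~\cite{F}, Sugahara and Weng~\cite{SW}, and Czerniawska and Dolce~\cite{CD}. Discreteness of the function field and its duality with the quotient group can be found in the work of Czerniawska and Fesenko~\cite{CF}. (The papers~\cite{CD,CF} use a larger Archimedean part than~\cite{OP,O2,SW}, whose definition we follow.)

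These theorems are all two-dimensional. Arithmetic adeles of any dimension were defined in~\cite{SW}, and Deitmar~\cite{De} developed duality for categories of filtered groups of any dimension. To our knowledge, the adelic quotient groups have not been determined beyond surfaces.

The present paper has two aims. Let $X$ be any proper scheme of dimension $n\ge 2$ over a field or over $\dz$, and let $\ff$ be any coherent sheaf on it. For $I\subset\{0,\dots,n\}$ let $\ba_I(\ff)$ be the adelic group of flags with codimensions in $I$, including its Archimedean part. We write $\ba(\ff)$ for complete flags and $\ba_{\hj}(\ff)$ when only the codimension $j$ is omitted. Put $\ff^\vee=\sHom(\ff,\omega_X)$.

The first aim is to prove that, for every $I$, the topological groups
\begin{equation}\label{intro}
\ba(\ff)\Big/\sum_{j\notin I}\ba_{\hj}(\ff)
\qquad\text{and}\qquad \ba_I(\ff^\vee)
\end{equation}
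are Pontryagin dual to each other, and that the second is a closed topological subgroup of $\ba(\ff^\vee)$ (theorem~\ref{duality} in section~\ref{secdual}). For $I=\{0,\dots,n\}$ this is the self-duality of the adeles, and for $I=\varnothing$ it is Serre duality in the top degree. For $I=\{0\}$ it is the compactness theorem in every dimension: the group
$$
\ba(\ff)/\bigl(\ba_{\hat 1}(\ff)+\dots+\ba_{\hat n}(\ff)\bigr)
$$
is compact (linearly compact over a field), and its dual is the discrete group of rational sections of $\ff^\vee$. None of the $n$ summands can be dropped (theorem~\ref{compact}).

The second aim is to extend the exact sequence of~\cite{OP,O1,O2} to this generality. We allow any closed subset of smaller dimension in place of the ample divisor, and we compute the obstruction to exactness on the left (theorem~\ref{structure} in section~\ref{secstr}).

The proof is an induction on $I$ which starts from Grothendieck duality. The use of adeles together with the residual complex goes back to Beilinson~\cite{Be} and Yekutieli~\cite{Y}. We define the pairing in~(\ref{intro}) by Grothendieck's trace, and we neither use nor prove a formula for it in terms of local residues. The topological arguments over $\dz$ rest on Banaszczyk's theory of nuclear groups~\cite{Ban}.

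\section{Notation and conventions}

Two cases are treated together.
\begin{itemize}
\item In the \emph{geometric case} the base ring is an arbitrary field $k$, and $T=k$ is discrete. A ``group'' is a $k$-vector space with a linear topology, homomorphisms are $k$-linear, and a ``compact subset'' is a linearly compact subspace.
\item In the \emph{arithmetic case} the base ring is $\dz$, and $T=\dt=\dr/\dz$. A ``group'' is an abelian topological group. By $|t|$ we denote the distance from $t\in\dt$ to $0$.
\end{itemize}
Groups are not assumed to be Hausdorff. Limits and quotients are taken in these categories, and the index sets of limits are directed. Exactness refers to the underlying abstract groups.

A \emph{character} of $G$ is a continuous homomorphism $G\to T$. The characters form an abstract group $G^*$. We write $\widehat G$ for $G^*$ with the topology of uniform convergence on compact subsets. We have
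\begin{equation}\label{chars}
(\varinjlim G_\alpha)^*=\varprojlim G_\alpha^*,\qquad
(\varprojlim G_\alpha)^*=\varinjlim G_\alpha^*,
\end{equation}
where in the second formula the projections from the limit are assumed surjective. That formula is clear in the geometric case. In the arithmetic case it holds because the arc $|t|\le 1/4$ contains no nonzero subgroup, and a homomorphism which sends a neighbourhood of zero into this arc is continuous.

Throughout, $X$ is a proper scheme of dimension $n\ge2$ over the base ring. It need not be reduced, irreducible or flat. In particular, the arithmetic case includes varieties over finite fields. A point has \emph{codimension} $i$ if its closure has dimension $n-i$, and $X^{(i)}$ is the set of such points.

\section{Adelic groups}\label{secad}
\subsection{Definitions}

Let $x\in X$, and let $V$ be an $\oo_x$-module in which every element is killed by a power of the maximal ideal $\mm_x$. We denote by $[V]_x$ its direct image under $\Spec\oo_x\to X$. This is the constant sheaf with stalk $V$ on the closure of $x$. Direct sums of such sheaves will be called \emph{elementary}. They are flasque, and every injective quasicoherent sheaf is elementary~\cite[ch.~II, \S7]{Ha}.

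Consider additive functors $\Phi$ from quasicoherent sheaves to groups which commute with inductive limits. To give such a functor is the same as to give an additive functor on coherent sheaves. For $0\le i\le n$ we define a new functor of this kind by putting, for coherent $N$,
\begin{equation}\label{lambda}
(\Lambda_i\Phi)(N)=\prod_{x\in X^{(i)}}\varprojlim_m\Phi\bigl([N_x/\mm_x^mN_x]_x\bigr).
\end{equation}
There is a morphism $\Phi\to\Lambda_i\Phi$, natural in $\Phi$.

Let $\Sigma$ be the ordered set $\{0,\dots,n\}$ in the geometric case and $\{0,\dots,n,\infty\}$ in the arithmetic case. The subsets $\varnothing$ and $\{\infty\}$ are called \emph{special}.

\begin{defin}\label{defad}
For coherent $N$ let $\da_\varnothing(N)=H^0(X,N)$ with the discrete topology, and let $\da_{\{\infty\}}(N)=H^0(X,N)\otimes_\dz\dr$ with the Euclidean topology. For non-special $I\subset\Sigma$ with least element $i$ put $\da_I=\Lambda_i\da_{I\setminus i}$.
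\end{defin}

If $\infty\notin I$, these are the Parshin--Beilinson groups~\cite{P,Be,Hu}. (A description by iterated functors also appears in~\cite{BK}.) If $\infty\in I$, they are the Archimedean groups of~\cite[example~11]{OP} and~\cite[\S1.2]{SW}.

The morphisms $\Phi\to\Lambda_i\Phi$ and $\da_\varnothing\to\da_{\{\infty\}}$ give continuous face maps $\partial:\da_I\to\da_J$ for $I\subset J$, compatible with composition. By induction, multiplication of sections gives natural products $\da_I(M)\times\da_I(N)\to\da_I(M\otimes N)$ which commute with the face maps.

\begin{lemma}\label{basic}
Let $I\subset\Sigma$ be non-special, with least element $i$.
\begin{enumerate}
\item The functor $\da_I$ is exact.
\item If the stalks of $M$ vanish on $X^{(i)}$, then $\da_I(M)=0$.
\item If $I$ contains both $n$ and $\infty$, then $\da_I=0$.
\end{enumerate}
Moreover, if $y\in X^{(r)}$ and $J\subset\Sigma\setminus r$, then $\partial:\da_J([V]_y)\to\da_{J\cup r}([V]_y)$ is bijective.
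\end{lemma}
\begin{proof}
The functor $V\mapsto\da_{I\setminus i}([V]_x)$ is exact. This is clear if $I\setminus i$ is special, and holds by induction otherwise. Hence the systems in~(\ref{lambda}) have surjective transition maps, and the Artin--Rees lemma gives statement~1. Statement~2 is immediate from~(\ref{lambda}). Statement~3 holds because closed points have finite residue fields in the arithmetic case.

If $J$ has an element smaller than $r$, both groups in the last assertion vanish by statement~2. Otherwise $\da_{J\cup r}(N)=\da_J([N_y]_y)$ for every coherent $N\subset[V]_y$, and we take the inductive limit over $N$.
\end{proof}

\begin{defin}
Let $I\subset\{0,\dots,n\}$. In the arithmetic case, if $n\in I$, put
$$
I^\infty=(I\setminus n)\cup\infty,\qquad \ba_I=\da_I\oplus\da_{I^\infty}.
$$
In all other cases put $\ba_I=\da_I$. Let $\ba=\ba_{\{0,\dots,n\}}$ and $\ba_{\hj}=\ba_{\{0,\dots,n\}\setminus j}$. We give the quotient topology to the group
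$$
Q_I(\ff)=\ba(\ff)\Big/\sum_{0\le j\le n,\ j\notin I}\partial\ba_{\hj}(\ff).
$$
\end{defin}

Products on $\ba_I$ are taken componentwise. For a surface, $Q_{\{0\}}(\ff)$ is the quotient group of~\cite{OP,O1,O2}.

\subsection{Complexes}

For $I\subset\Sigma$ consider the complex
$$
\tilde C_I(M)=\bigoplus_{I\subset J\subset\Sigma}\da_J(M).
$$
Here $\da_J$ has degree $|J|-1$, and the differential is the alternating sum of the face maps. Let $C_I(M)$ be the subcomplex formed by the non-special $J$. Thus $C_I=\tilde C_I$ unless $I$ is special. By lemma~\ref{basic} these complexes vanish in degrees greater than $n$.

For a bounded complex $M$ we take the total complex. The functor $C_I$ is exact, so it is defined on the bounded derived category of quasicoherent sheaves.

If $I\subset\{0,\dots,n\}$, then the complex $\bigoplus_{I\subset J\subset\{0,\dots,n\}}\ba_J$ is $\tilde C_I\oplus\tilde C_{I^\infty}$. Here and below the second summand is present only when $I^\infty$ is defined. Since $n\ge2$, no special set occurs in degree $n-1$ or $n$. Therefore
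\begin{equation}\label{top}
Q_I(\ff)=H^n\bigl(C_I(\ff)\oplus C_{I^\infty}(\ff)\bigr).
\end{equation}

\begin{lemma}\label{acyclic}
If $y\in X^{(r)}$ and $r\notin I$, then $\tilde C_I([V]_y)$ is acyclic. If $I$ is special, then $\tilde C_I(M)$ is acyclic for elementary $M$, and is exact at its first two terms for every quasicoherent $M$.
\end{lemma}
\begin{proof}
Separate the sets $J$ which contain $r$ from those which do not. By lemma~\ref{basic} this presents $\tilde C_I([V]_y)$ as a shifted cone of an isomorphism. For special $I$ this applies to all $y$, hence to all elementary sheaves. For general $M$ choose an exact sequence $0\to M\to M^0\to M^1$ with $M^0,M^1$ elementary. All the functors $\da_J$ are left exact, so $\tilde C_I(M)$ is the kernel of a map of acyclic complexes which begin in the same degree. Such a kernel is exact at its first two terms.
\end{proof}

\section{The pairing}

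We recall what we need from Grothendieck duality~\cite[chs.~V--VII]{Ha}. Let $f$ be the structure morphism of $X$. Put $P=k$ in the geometric case and $P=\dz[1]$ in the arithmetic case. Then $f^!P$ is represented by a complex $\kk$ of injective sheaves with
$$
\kk^{i-n}=\bigoplus_{x\in X^{(i)}}[E_x]_x,
$$
where $E_x$ is an injective hull of the residue field. The functor $D=\sHom(-,\kk)$ is an involutive duality on the bounded derived category of coherent sheaves. For a bounded complex $N$ of coherent sheaves, $DN$ is a complex of elementary sheaves, and there is a natural isomorphism
\begin{equation}\label{GD}
\Gamma(X,DN)\simeq R\Hom(R\Gamma(X,N),P).
\end{equation}

\begin{prop}\label{serre}
For a bounded complex $N$ of coherent sheaves there is a natural isomorphism
$$
H^{-q}(C_\varnothing(DN))\simeq\Hom(H^q(X,N),T).
$$
In the arithmetic case there is also a natural $\dr$-linear isomorphism
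$$
H^{-q}(C_{\{\infty\}}(DN))\simeq\Hom(H^q(X,N),\dr),
$$
and the inclusion $C_{\{\infty\}}\subset C_\varnothing$ induces reduction modulo $\dz$.
\end{prop}
\begin{proof}
For special $I$, lemma~\ref{acyclic} gives $C_I(DN)\simeq(\tilde C_I/C_I)(DN)[-1]$. In the geometric case the right side is $\Gamma(X,DN)$, and we apply~(\ref{GD}).

In the arithmetic case, for $I=\varnothing$, it is the tensor product of $\Gamma(X,DN)$ with the flat complex $\dz\to\dr$ placed in degrees $0,1$. For $I=\{\infty\}$ it is the subcomplex $\Gamma(X,DN)\otimes\dr[-1]$. The complex $R\Gamma(X,N)$ is perfect over $\dz$. So by~(\ref{GD}) we obtain $R\Hom(R\Gamma(X,N),\dt)$ and $R\Hom(R\Gamma(X,N),\dr)$ respectively. Finally, $\dt$ and $\dr$ are injective abelian groups.
\end{proof}

Taking $N=\oo_X$ and evaluating at $1$ gives a map $\Tr:H^0(C_\varnothing(\kk))\to T$. Now let $N$ be a coherent sheaf, $I\subset\Sigma$ and $a\in\da_I(N)$. Multiplication by $\partial a$ on each $\da_J$, followed by the evaluation $DN\otimes N\to\kk$, is a map of complexes $C_I(DN)\to C_I(\kk)\subset C_\varnothing(\kk)$. We obtain a pairing
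$$
H^0(C_I(DN))\times\da_I(N)\to T,\qquad\langle c,a\rangle_I=\Tr(c\cdot a).
$$
For a morphism $\phi$ of coherent sheaves, and for $I'\subset I$, naturality of the products gives
\begin{equation}\label{compat}
\langle(D\phi)c,a\rangle_I=\langle c,\phi a\rangle_I,\qquad
\langle c,\partial a\rangle_I=\langle c,a\rangle_{I'}.
\end{equation}
The second formula uses the inclusion $C_I\subset C_{I'}$.

\section{Projective limits}

Over an uncountable field we meet projective systems without countable cofinal subsets, where surjectivity of the transition maps does not imply exactness of the limit. The two lemmas of this section take the place of the Mittag-Leffler condition.

We use the following facts~\cite[\S\S11--15]{M}. The derived limits $\varprojlim^p$ of a system $(G_\alpha)$ of abstract abelian groups are computed by the standard complex with terms $\prod_{\alpha_0\le\dots\le\alpha_p}G_{\alpha_0}$. They commute with products. They all vanish if the system is \emph{pro-zero}, that is, if for each $\alpha$ some transition map $G_\beta\to G_\alpha$ is zero. For a system of uniformly bounded complexes, $\Rlim$ denotes the total standard complex, and there is a convergent spectral sequence
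\begin{equation}\label{sslim}
{\varprojlim}^pH^q(G_\alpha)\Longrightarrow H^{p+q}(\Rlim G_\alpha).
\end{equation}

\begin{lemma}\label{baer}
Let $(N_\alpha)$ be an inductive system of modules or of quasicoherent sheaves, and let $E$ be an injective object. Then $\varprojlim^p\Hom(N_\alpha,E)=0$ for $p>0$.

If the $N_\alpha$ are coherent sheaves and $G$ is any exact contravariant functor from coherent sheaves to abelian groups, then $\varprojlim^pG(N_\alpha)=0$ for $p>0$.
\end{lemma}
\begin{proof}
Inductive limits are exact, so the complex with terms $\bigoplus_{\alpha_0\le\dots\le\alpha_p}N_{\alpha_0}$ is a resolution of $\varinjlim N_\alpha$. Applying $\Hom(-,E)$ proves the first statement.

By Gabriel's theorem~\cite[ch.~II, \S4]{G}, a left exact contravariant functor on coherent sheaves has the form $\Hom(-,E)$ with $E$ quasicoherent. If the functor is exact, $E$ is injective by Baer's criterion. Indeed, the coherent sheaves generate the category, and their subobjects are coherent.
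\end{proof}

For non-special $J$ and a subset $Y\subset X$, let $\da_J^Y$ be the direct factor of $\da_J$ obtained by keeping only the points $x\in Y$ in the outermost product~(\ref{lambda}).

\begin{lemma}\label{vanish}
Let $J$ be non-special with least element $j$, and let $(\cg_\alpha)$ be a projective system of coherent sheaves. Suppose that the system $(\cg_{\alpha,x}/\mm_x^m\cg_{\alpha,x})_\alpha$ is pro-zero for all $x\in Y\cap X^{(j)}$ and all $m$. Then $\varprojlim^p\da^Y_J(\cg_\alpha)=0$ for all $p\ge0$.
\end{lemma}
\begin{proof}
Put $G_{\alpha,x,m}=\da_{J\setminus j}([\cg_{\alpha,x}/\mm_x^m\cg_{\alpha,x}]_x)$. The transition maps in $m$ are surjective. So we have exact sequences, natural in $\alpha$,
$$
0\longrightarrow\da_J^Y(\cg_\alpha)\longrightarrow\prod_{x,m}G_{\alpha,x,m}
\xrightarrow{\ 1-\mathrm{shift}\ }\prod_{x,m}G_{\alpha,x,m}\longrightarrow0 .
$$
For fixed $x$ and $m$ the system $(G_{\alpha,x,m})_\alpha$ is pro-zero. Hence all derived limits of the two products vanish.
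\end{proof}

\section{Characters of adelic groups}\label{secchar}

\begin{Th}\label{main}
Let $I\subset\Sigma$ and let $N$ be a coherent sheaf. The pairing $\langle\cdot,\cdot\rangle_I$ induces a bijection
$$
H^0(C_I(DN))\longrightarrow\da_I(N)^*.
$$
The groups $H^q(C_I(DN))$ vanish for $q>0$. If $I$ is not special, they also vanish for $q<0$.
\end{Th}
\begin{proof}
Let $I$ be special, and use proposition~\ref{serre} to regard a class $c$ as a function on $H^0(X,N)$. A section $s$ is a morphism $\oo_X\to N$. By naturality,
$$
\langle c,s\rangle_\varnothing=c(s),\qquad
\langle c,s\otimes r\rangle_{\{\infty\}}=r\,c(s)\bmod\dz .
$$
So in this case the theorem follows from that proposition.

We proceed by induction on $|I|$. Let $I$ be non-special with least element $i$, and assume the theorem for $I'=I\setminus i$.

\smallskip
\emph{Step 1: the support of $N$ has codimension at least $i$.} The sum $\bar N=\bigoplus_{y\in X^{(i)}}[N_y]_y$ is finite. Let $N_\alpha$ run over the coherent subsheaves of $\bar N$ which contain the image of $N$. By definition~\ref{defad},
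\begin{equation}\label{ind}
\da_I(N)=\da_{I'}(\bar N)=\varinjlim\da_{I'}(N_\alpha)
\end{equation}
as topological groups. The kernel and cokernel of $N\to N_\alpha$ are supported in codimension greater than $i$. Hence $\da_I(N)=\da_I(N_\alpha)$ and $C_I(DN_\alpha)=C_I(DN)$ by lemma~\ref{basic}. The maps $\da_{I'}(N_\alpha)\to\da_I(N)$ in~(\ref{ind}) are the face maps. We get a projective system of exact sequences
\begin{equation}\label{triple}
0\longrightarrow C_I(DN)\longrightarrow C_{I'}(DN_\alpha)\longrightarrow B_\alpha\longrightarrow0 .
\end{equation}

We claim that $\Rlim B_\alpha$ is acyclic. The complex $B_\alpha$ has a natural finite filtration whose quotients are shifts of $\da_J(DN_\alpha)$, with $J$ non-special and $i\notin J$. Let $j$ be the least element of $J$. For $j<i$ the quotient is zero by lemma~\ref{basic}. For $j>i$ its cohomology groups are $\da_J(\hh^qDN_\alpha)$. By~(\ref{sslim}) it suffices to check the hypothesis of lemma~\ref{vanish} for $\cg_\alpha=\hh^qDN_\alpha$ and $Y=X$.

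Let $x\in X^{(j)}$. The points $y\in X^{(i)}$ of the support of $N$ which specialize to $x$ give finitely many non-maximal primes of $\oo_x$. Choose $t\in\mm_x$ outside these primes. Then $t$ acts bijectively on $\bar N_x$. Given $\alpha$ and $m$, choose $\beta\ge\alpha$ with $t^{-m}N_{\alpha,x}\subset N_{\beta,x}$. The inclusion $N_{\alpha,x}\to N_{\beta,x}$ is then $t^m$ times an $\oo_x$-linear map. The module $\cg_{\alpha,x}=H^q\Hom(N_{\alpha,x},\kk_x)$ is an $\oo_x$-linear functor of $N_{\alpha,x}$. So the image of $\cg_{\beta,x}\to\cg_{\alpha,x}$ lies in $\mm_x^m\cg_{\alpha,x}$, which proves the claim.

Next we show that
$$
{\varprojlim}^pH^q(C_{I'}(DN_\alpha))=0\qquad\text{for }(p,q)\ne(0,0).
$$
If $I'$ is not special, the induction hypothesis says that $C_{I'}(D\,\cdot)$ has cohomology only in degree $0$. Hence $H^0(C_{I'}(D\,\cdot))$ is an exact functor on coherent sheaves, and lemma~\ref{baer} applies. If $I'$ is special, proposition~\ref{serre} and lemma~\ref{baer} give the vanishing for $p>0$. For $p=0$ and $q\ne0$ it follows from $\varinjlim H^{-q}(X,N_\alpha)=H^{-q}(X,\bar N)=0$.

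Now~(\ref{triple}) and~(\ref{sslim}) show that $C_I(DN)$ has cohomology only in degree $0$. By induction,~(\ref{chars}) and~(\ref{ind}),
$$
H^0(C_I(DN))=\varprojlim H^0(C_{I'}(DN_\alpha))=\varprojlim\da_{I'}(N_\alpha)^*=\da_I(N)^*.
$$
By~(\ref{compat}) this bijection is given by the pairing.

\smallskip
\emph{Step 2: arbitrary $N$.} Let $\jj$ run over the coherent ideals such that $\oo_X/\jj$ is supported in codimension at least $i$. For $x\in X^{(i)}$ the ideal $\jj_x$ contains a power of $\mm_x$, and it equals $\oo_x$ for almost all such $x$. Conversely, we can arrange $\jj_x=\mm_x^m$ on any finite subset of $X^{(i)}$. Thus~(\ref{lambda}) gives a topological isomorphism
$$
\da_I(N)=\varprojlim_\jj\da_I(N/\jj N).
$$
The projections are surjective by lemma~\ref{basic}, so $\da_I(N)^*=\varinjlim\da_I(N/\jj N)^*$.

On the other side, $\varinjlim D(N/\jj N)$ is the subcomplex of $DN$ formed by the sheaves $[\Hom(N_y,E_y)]_y$ with $y$ of codimension at least $i$. The quotient complex consists of sums of sheaves $[V]_y$ with $y$ of codimension less than $i$. By lemma~\ref{acyclic}, $C_I$ sends it to an acyclic complex. Hence
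$$
H^q(C_I(DN))=\varinjlim_\jj H^q\bigl(C_I(D(N/\jj N))\bigr).
$$
The theorem follows from step~1 and~(\ref{compat}).
\end{proof}

\section{Duality and compactness}\label{secdual}
\subsection{Duality of abstract groups}\label{secabs}

Let $\omega=\hh^{-n}(\kk)\subset\kk^{-n}$ be the dualizing sheaf. An element of $\ba(\omega)$ is a $0$-cocycle of $C_\varnothing(\kk)$, so $\Tr$ defines a homomorphism $\Res:\ba(\omega)\to T$. Fix a coherent sheaf $\ff$ and put
$$
\ff^\vee=\sHom(\ff,\omega)=\hh^{-n}(D\ff).
$$
For $I\subset\{0,\dots,n\}$ we consider the pairing
\begin{equation}\label{respair}
\ba(\ff)\times\ba_I(\ff^\vee)\longrightarrow T,\qquad(a,w)\longmapsto\Res(a\cdot\partial w).
\end{equation}

\begin{prop}\label{first}
Pairing~(\ref{respair}) induces a bijection $Q_I(\ff)\to\ba_I(\ff^\vee)^*$.
\end{prop}
\begin{proof}
Evaluation gives a morphism of complexes $\varepsilon:\ff[n]\to D(\ff^\vee)$. Up to sign, it is dual to the inclusion $\ff^\vee\to(D\ff)[-n]$, whose cone has cohomology sheaves only in degrees $\ge1$. So the fibre of $\varepsilon$ is a successive extension of complexes $(DN)[s]$, with $N$ a coherent sheaf and $s\ge1$.

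By theorem~\ref{main}, for any $J\subset\Sigma$ the functor $C_J$ sends this fibre to a complex with no cohomology in degrees $\ge0$. Hence $\varepsilon$ induces a bijection
$$
H^n(C_J(\ff))\longrightarrow H^0(C_J(D(\ff^\vee)))=\da_J(\ff^\vee)^*.
$$
Take $J=I$ and $J=I^\infty$ and use~(\ref{top}). By construction, the resulting map is given by~(\ref{respair}).
\end{proof}

\begin{nt}\label{resol}
At the points of $X^{(0)}$ the morphism $\varepsilon$ is a quasi-isomorphism, by Matlis duality. So lemma~\ref{basic} and theorem~\ref{main} show that $H^q(C_{\{0\}}(\ff))=0$ for $q\ne n$.
\end{nt}

\begin{prop}\label{second}
The map $\partial:\ba_I(\ff^\vee)\to\ba(\ff^\vee)$ is injective, and its image is the annihilator of $\sum_{j\notin I}\partial\ba_{\hj}(\ff)$. Pairing~(\ref{respair}) induces a bijection $\ba_I(\ff^\vee)\to Q_I(\ff)^*$.
\end{prop}
\begin{proof}
We apply theorem~\ref{main} with $N=\ff$. For the sets of complete flags it gives $\ba(\ff^\vee)=\ba(\ff)^*$. For the face $\hj$, the cohomology sequence of the two-term complex $\ba_{\hj}(D\ff)\to\ba(D\ff)$ gives an exact sequence
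$$
\ba_{\hj}(\ff^\vee)\xrightarrow{\ \partial\ }\ba(\ff^\vee)\longrightarrow\ba_{\hj}(\ff)^*.
$$
By~(\ref{compat}) the second arrow is the restriction of characters. Thus the annihilator of $\partial\ba_{\hj}(\ff)$ is $\partial\ba_{\hj}(\ff^\vee)$. It remains to show that $\partial$ maps $\ba_I(\ff^\vee)$ bijectively onto $\bigcap_{j\notin I}\partial\ba_{\hj}(\ff^\vee)$. (Intersections of this kind were studied by other methods in~\cite{BG,Bad}.)

For non-special $J\subset\Sigma$ consider the spectral sequence
$$
E_2^{p,s}=H^p(C_J(\hh^sD\ff))\Longrightarrow H^{p+s}(C_J(D\ff)).
$$
It lies in the region $p\ge|J|-1$, $s\ge-n$. For $p=|J|-1$ and $p=|J|$ the term $E_2^{p,-n}=H^p(C_J(\ff^\vee))$ therefore survives. By theorem~\ref{main} it vanishes if $p<n$. For special $J$ we use lemma~\ref{acyclic} instead. We conclude that the sequence
\begin{equation}\label{begin}
0\longrightarrow\ba_I(\ff^\vee)\longrightarrow\bigoplus_{a\notin I}\ba_{I\cup a}(\ff^\vee)
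\longrightarrow\bigoplus_{a<b,\ a,b\notin I}\ba_{I\cup\{a,b\}}(\ff^\vee)
\end{equation}
is exact at $\ba_I(\ff^\vee)$ if $|I|\le n$, and at the next term if $|I|\le n-1$.

Now use descending induction on $|I|$. The first exactness statement gives the injectivity of $\partial$. The description of the image is trivial for $|I|\ge n$. If $|I|\le n-1$, an element of the intersection comes from each $\ba_{I\cup a}(\ff^\vee)$, by induction. By injectivity its preimages form a cocycle in~(\ref{begin}). So it comes from $\ba_I(\ff^\vee)$.
\end{proof}

\subsection{Topologies}

The \emph{weak topology} on $G^*$ is the topology of pointwise convergence. We call $G$ \emph{barrelled} if every weakly compact subset of $G^*$ is equicontinuous. In the geometric case this means that every weakly linearly compact subspace has an open annihilator. For abelian groups this is the known notion of a $g$-barrelled group; see~\cite{BCDM} for permanence properties related to those below.

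We use the following facts on nuclear groups~\cite[\S\S7, 8]{Ban}, \cite{BM}.
\begin{itemize}
\item[(N1)] Locally compact abelian groups are nuclear. Subgroups, Hausdorff quotients, products and countable direct sums of nuclear groups are nuclear.
\item[(N2)] A nuclear group has a base of neighbourhoods $V$ of zero such that
$$
V=\{g:|\chi(g)|\le1/4\text{ for all }\chi\in V^\circ\},
$$
where $V^\circ$ is the set of characters $\chi$ with $|\chi|\le1/4$ on $V$.
\item[(N3)] If a subset of a nuclear group is compact in the topology induced by the characters, then it is compact.
\end{itemize}

\begin{lemma}\label{barrel}
For coherent $N$ the groups $\ba_I(N)$ and $Q_I(N)$ are barrelled. In the arithmetic case their largest Hausdorff quotients are nuclear.
\end{lemma}
\begin{proof}
These groups are built from discrete groups and the groups $\dr^d$ by finite products, quotients, inductive limits, and the operation $\prod_x\varprojlim_m$ with surjective transition maps. In the arithmetic case all index sets are countable, because $X$ and its local rings are countable. An inductive limit is a quotient of a direct sum, so the second statement follows from~(N1).

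Discrete groups are barrelled, and so is $\dr^d$ by~(N3). Finite products and quotients clearly preserve the property. So do inductive limits: a family of characters is equicontinuous on the limit as soon as it is equicontinuous on each term.

Let $G=\varprojlim G_m$ be the limit of a sequence of barrelled groups with surjective transition maps. Let $U_m$ be the kernel of $G\to G_m$. The \emph{level} of a character is the least $m$ such that it vanishes on $U_m$. We show that the levels are bounded on any weakly compact $S\subset G^*$. Then $S$ is a weakly compact subset of some $G_m^*$, hence equicontinuous.

In the arithmetic case suppose that $\chi_1,\chi_2,\ldots\in S$ have levels $m_1<m_2<\cdots$. Let $\chi\in S$ be a cluster point. After dropping finitely many terms, we may assume that its level is less than $m_1$. A coset of a nonzero subgroup of $\dt$ is not contained in the arc $|t|<1/4$. So we can successively choose $g_l\in U_{m_l-1}$ with $|\chi_l(g_1+\dots+g_l)|\ge1/4$. The series $g=\sum g_l$ converges. We have $|\chi_l(g)|\ge1/4$ for all $l$ and $\chi(g)=0$, a contradiction.

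In the geometric case $S$ is the dual of a discrete space $E$. Its elements of level at most $m$ form a closed subspace, which is the annihilator of some $E_m\subset E$. If the levels are unbounded, then $E_m\ne E_{m+1}$ for infinitely many $m$. For these $m$ choose $e_m\in E_m\setminus E_{m+1}$. These vectors are linearly independent. A functional equal to $1$ on all of them is an element of $S$ without a finite level, contrary to~(\ref{chars}).

This covers the operation $\prod_x\varprojlim_m$ when $x$ runs over a countable set. For an uncountable set, apply the boundedness of levels to every countable subproduct. It shows that $S$ vanishes on all but finitely many factors, which reduces us to a finite product.
\end{proof}

\subsection{The main theorems}

\begin{Th}[duality]\label{duality}
Let $X$ be a proper scheme of dimension $n\ge2$ over a field or over $\dz$. Let $\ff$ be a coherent sheaf on $X$, and let $I\subset\{0,\dots,n\}$.
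\begin{enumerate}
\item Pairing~(\ref{respair}) induces isomorphisms of topological groups
$$
Q_I(\ff)\simeq\widehat{\ba_I(\ff^\vee)},\qquad\ba_I(\ff^\vee)\simeq\widehat{Q_I(\ff)} .
$$
\item The subgroups $\sum_{j\notin I}\partial\ba_{\hj}(\ff)\subset\ba(\ff)$ and $\partial\ba_I(\ff^\vee)\subset\ba(\ff^\vee)$ are the annihilators of each other. In particular, both are closed.
\item The map $\partial:\ba_I(\ff^\vee)\to\ba(\ff^\vee)$ is a homeomorphism onto its image.
\end{enumerate}
\end{Th}
\begin{proof}
Statement~2 is contained in propositions~\ref{first} and~\ref{second}.

For statement~1, let $G,H$ be the groups $Q_I(\ff)$ and $\ba_I(\ff^\vee)$, in either order. We know that $G=H^*$ and $H=G^*$. So characters separate points, and both groups are Hausdorff. A compact subset of $H$ is weakly compact, hence equicontinuous on $G$ by lemma~\ref{barrel}. Thus $G\to\widehat H$ is continuous. We show that it is open.

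In the arithmetic case $G$ and $H$ are nuclear. Take $V\subset G$ as in~(N2). The set $V^\circ\subset H$ is closed in $\dt^G$, so it is weakly compact. By~(N3) it is compact in $H$. Hence $V$ is a neighbourhood of zero in $\widehat H$.

In the geometric case let $V\subset G$ be an open subspace. It is the annihilator of $S=(G/V)^*\subset H$, which is weakly linearly compact. Let $V'\subset H$ be an open subspace. Every linear functional on $S/(S\cap V')$ extends to $H/V'$, so it is given by an element of $G$. Thus $S\cap V'$ is weakly closed, and $S/(S\cap V')$ is a weakly linearly compact space on which all functionals are continuous. Such a space is finite-dimensional, so $S\cap V'$ is weakly open in $S$. Therefore the two topologies on $S$ coincide. Hence $S$ is linearly compact in $H$, and $V$ is open in $\widehat H$.

For statement~3 we change the coefficients. In the geometric case let $T'=L$ be any discrete vector space. In the arithmetic case take a set $S$, and let $L\subset L_\dr$ be the groups of bounded functions $S\to\dz$ and $S\to\dr$. Put $T'=L_\dr/L=\dt^S$, with the uniform metric. Define abstract groups $\da_J^L$ and $Q_I^L$ as in section~\ref{secad}, starting from $H^0\otimes L$ and $H^0\otimes L_\dr$. There are products $\da_J^L(M)\times\da_J(N)\to\da_J^L(M\otimes N)$.

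The proofs of proposition~\ref{serre}, theorem~\ref{main} and proposition~\ref{first} used only the following properties of the coefficients:
\begin{itemize}
\item $L$ is flat and $T'$ is injective over the base ring, and $L_\dr$ is a real vector space;
\item a continuous homomorphism $\dr^d\to T'$ is the reduction of a unique linear map $\dr^d\to L_\dr$, and all such reductions are continuous;
\item formulas~(\ref{chars}) hold for continuous homomorphisms to $T'$.
\end{itemize}
The first property is clear. The second says that a family of characters of $\dr^d$ is equicontinuous exactly when it is bounded. The third is proved as before, using the ball of radius $1/4$. Therefore
$$
Q_I^L(\ff)=\Hom_{\rm cont}(\ba_I(\ff^\vee),T').
$$
The left side is a quotient of $Q^L_{\{0,\dots,n\}}(\ff)$. So every continuous homomorphism $\ba_I(\ff^\vee)\to T'$ extends continuously to $\ba(\ff^\vee)$.

Let $V$ be an open subspace of $\ba_I(\ff^\vee)$ in the geometric case, and a neighbourhood as in~(N2) in the arithmetic case. Take $T'=\ba_I(\ff^\vee)/V$, respectively $T'=\dt^{V^\circ}$. The natural map to $T'$ is continuous, and $V$ is the preimage of a neighbourhood of zero. The preimage of the same neighbourhood under an extension is a neighbourhood in $\ba(\ff^\vee)$ which cuts out $V$.
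\end{proof}

Write $Q(\ff)=Q_{\{0\}}(\ff)$. Let $\Omega(\ff)=\bigoplus_{\eta\in X^{(0)}}\ff^\vee_\eta$ be the group of rational sections of $\ff^\vee$.

\begin{Th}[compactness]\label{compact}
Let $X$ and $\ff$ be as in theorem~\ref{duality}. The subgroup $\Omega(\ff)\subset\ba(\ff^\vee)$ is discrete. The group $Q(\ff)$ is Hausdorff and compact (linearly compact in the geometric case), and
$$
Q(\ff)\simeq\widehat{\Omega(\ff)} .
$$
If $X$ is integral and $\ff$ has positive rank, then $Q_I(\ff)$ is compact if and only if $I\subset\{0\}$.
\end{Th}
\begin{proof}
The set $X^{(0)}$ is finite and its local rings are Artinian. So $\ba_{\{0\}}(\ff^\vee)$ is $\Omega(\ff)$ with the discrete topology, and the first assertions are the case $I=\{0\}$ of theorem~\ref{duality}. The group $Q_\varnothing(\ff)$ is likewise dual to a discrete group.

Let $X$ be integral, let $\ff$ have positive rank, and let $i\in I$ be positive. Then $\da_{\{i\}}(\ff^\vee)$ is an infinite product of nonzero groups, so it is not discrete. It injects continuously into $\ba_I(\ff^\vee)$. Hence the dual of $Q_I(\ff)$ is not discrete.
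\end{proof}

Suppose that $X$ is integral and flat over $\dz$, and that $\ff$ has positive rank. Then $\Omega(\ff)$ is a $\dq$-vector space of countably infinite dimension. So $Q(\ff)$ is a countable product of copies of the solenoid $\da_\dq/\dq$.

\begin{cons}[strong approximation]
If $X$ is integral, every nonzero ideal of the ring $\ba(\oo_X)$ has dense image in $Q(\oo_X)$.
\end{cons}
\begin{proof}
If the image of an ideal is not dense, it is annihilated by a nonzero rational section $w$ of $\omega$. Then the ideal is annihilated by $\ba(\oo_X)w=\ba(\omega)$. By theorem~\ref{duality} it is zero.
\end{proof}

This applies, for example, to the local factor of a single complete flag. It also shows why properness is needed. The adele ring of a nonempty open subset $U\ne X$ of a proper variety $X$ is the quotient of $\ba(\oo_X)$ by a nonzero ideal. So on $U$ the sum of the $n$ adelic subgroups is dense.

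\section{Structure of the compact quotient}\label{secstr}
\subsection{An exact sequence}

Let $Z\subset X$ be a closed subset of dimension less than $n$, and let $U=X\setminus Z$. The groups $\da_J^U(\ff)$ form a subcomplex $C^U(\ff)\subset C_\varnothing(\ff)$, because $\da_J^U([V]_x)=0$ for $x\in Z$. It contains $C_{\{0\}}(\ff)$. The quotient $B^U=C^U(\ff)/C_{\{0\}}(\ff)$ ends in degree $n-1$, and we put
$$
P_U(\ff)=H^{n-1}(B^U)=\operatorname{coker}\Bigl(\bigoplus_{|J|=n-1}\da_J^U(\ff)\longrightarrow\bigoplus_{|J|=n}\da_J^U(\ff)\Bigr).
$$
Here $J$ runs over the non-special subsets of $\Sigma\setminus0$. For a smooth surface over a field and a curve $Z$, in the notation of~\cite{OP},
$$
P_U(\oo_X)=\frac{\prod'_{x\in C,\ C\not\subset Z}\hat\oo_{x,C}}
{\prod_{C\not\subset Z}\hat\oo_C+\prod_{x\notin Z}\hat\oo_x},
$$
which is the first term of the sequence in~\cite[theorem~3]{OP}.

\begin{Th}\label{structure}
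There is an exact sequence
$$
0\longrightarrow H^{1-n}(U,D\ff)^*\longrightarrow P_U(\ff)\longrightarrow Q(\ff)
\longrightarrow H^0(U,\ff^\vee)^*\longrightarrow0,
$$
where the cohomology groups are discrete. The middle map is induced by $\partial$, and the last one is the restriction of characters of $\Omega(\ff)$. So the image of $P_U(\ff)$ is the compact subgroup dual to $\Omega(\ff)/H^0(U,\ff^\vee)$.

Suppose that $U$ is Cohen--Macaulay of pure dimension $n$ and $\ff|_U$ is locally free. Then $P_U(\ff)\to Q(\ff)$ is injective if and only if $H^1(U,\ff^\vee)=0$. In particular, it is injective when $U$ is affine.
\end{Th}
\begin{proof}
Let $\jj$ be the ideal of $Z$, and put $\ff_l=\jj^l\ff$. Then $C^U(\ff)=C^U(\ff_l)$ is a subcomplex of $C_\varnothing(\ff_l)$, and the quotient has terms $\da_J^Z(\ff_l)$. Lemma~\ref{vanish} applies to these terms, since $\jj_x\subset\mm_x$ for $x\in Z$. Hence $C^U(\ff)\simeq\Rlim C_\varnothing(\ff_l)$.

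Proposition~\ref{serre} and biduality give $H^q(C_\varnothing(\ff_l))=H^{-q}(X,D\ff_l)^*$. Deligne's formula~\cite[appendix]{Ha} says that $\varinjlim\Hom(\jj^l\ff,M)=\Hom(\ff|_U,M|_U)$ for quasicoherent $M$. Applied to the terms of $\kk$, it gives $\varinjlim H^{-q}(X,D\ff_l)=H^{-q}(U,D\ff)$. By lemma~\ref{baer} and~(\ref{sslim}),
$$
H^q(C^U(\ff))=\varprojlim_l H^q(C_\varnothing(\ff_l))=H^{-q}(U,D\ff)^*.
$$

Now take the cohomology sequence of
$$
0\longrightarrow C_{\{0\}}(\ff)\longrightarrow C^U(\ff)\longrightarrow B^U\longrightarrow0 .
$$
We have $H^n(B^U)=0$, and $H^{n-1}(C_{\{0\}}(\ff))=0$ by remark~\ref{resol}. This gives the required sequence, with connecting map $\pm\partial$. Its last map is the limit of the projections $Q(\ff)=Q(\ff_l)\to Q_\varnothing(\ff_l)$. By proposition~\ref{first} these are the restrictions of characters to $H^0(X,\ff_l^\vee)$.

Under the last hypotheses $D\ff|_U\simeq\ff^\vee|_U[n]$, so the first term is $H^1(U,\ff^\vee)^*$.
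\end{proof}

\subsection{An example}

Let $X=(\mathbb P^1_\dz)^d$ with $d\ge1$, so that $n=d+1$. Take $U=\Spec\dz[z_1,\dots,z_d]$ and $\ff=\oo_X$. The group $H^0(U,\omega)$ is free, with basis $z_1^{a_1}\cdots z_d^{a_d}\,dz_1\wedge\dots\wedge dz_d$. Record the value of a character on this form as the coefficient of $t_1^{a_1+1}\cdots t_d^{a_d+1}$, where $t_i=z_i^{-1}$. Theorem~\ref{structure} becomes
$$
0\longrightarrow P_U(\oo_X)\longrightarrow Q(\oo_X)\longrightarrow
t_1\cdots t_d\,\dt[[t_1,\dots,t_d]]\longrightarrow0 .
$$
This sequence is Pontryagin dual to the one given by the inclusion $\dz[z_1,\dots,z_d]\subset\dq(z_1,\dots,z_d)$. For $d=1$ its last term is the group $t\,\dt[[t]]$ predicted in~\cite[\S14.3]{OP} and obtained in~\cite{O2}.

\end{document}
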